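\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbslash}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Reductions by special linear groups]{Marsden-Weinstein reductions for quivers by special linear groups}
\author{Claude}
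\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible component of a Marsden-Weinstein reduction of a space of quiver representations, by special linear groups and a torus, is normal and has symplectic singularities. For groups between $\SL(\alpha)$ and $\GL(\alpha)$ we classify the components in terms of roots. They can meet in any pattern, and every finitely presented group is the fundamental group of a reduction. We give an application to Nakajima's quiver varieties.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this paper are complex and reduced, but they may be reducible. Crawley-Boevey \cite{CBn}, extending a theorem of Kraft and Procesi \cite{KP1}, showed that one always obtains a normal variety on reducing the representation space of a doubled quiver by a product of general linear groups. For other groups this fails at once. If $\SL(2)$ acts on pairs of $2\times2$ matrices by $g(A,B)=(gA,Bg^{-1})$, then the moment map vanishes when $AB$ is scalar, and the reduction consists of two quadric cones joined at their vertices.

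Kaledin, Lehn and Sorger conjectured that for a general reductive group the irreducible components should still be symplectic varieties, and in particular normal; see \cite{Te}. The general results in this direction \cite{HSS,BS2} concern large representations, for which the moment map is flat and there is only one component. Here we determine the components, and prove the conjectured property, for an arbitrary quiver and dimension vector and for any connected reductive group whose semisimple part is the product of the special linear groups.

Let $(M,\omega)$ be a symplectic representation of a connected reductive group $G$, with quadratic moment map $\mu:M\to\Lie(G)^*$. For a $G$-fixed element $\zeta\in\Lie(G)^*$, the \emph{Marsden-Weinstein reduction} is the affine variety
\[
N(M,G,\zeta)=\mu^{-1}(\zeta)\dbslash G .
\]
Let $Q$ be a quiver with vertex set $I$, in which an arrow $a$ goes from $t(a)$ to $h(a)$. Its double $\overline Q$ has an additional arrow $a^*$ opposite to each $a$. For $\alpha\in\N^I$ the space
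\[
\Rep(\overline Q,\alpha)=\bigoplus_{a\in\overline Q}\Hom(\C^{\alpha_{t(a)}},\C^{\alpha_{h(a)}})
\]
is a symplectic representation of $\GL(\alpha)=\prod_i\GL(\alpha_i)$. Under the trace pairing its moment map is
\[
\mu_\alpha(x)_i=\sum_{\substack{a\in Q\\ h(a)=i}}x_ax_{a^*}-\sum_{\substack{a\in Q\\ t(a)=i}}x_{a^*}x_a .
\]
We write $\SL(\alpha)=\prod_i\SL(\alpha_i)$. A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form which extends to a regular form on a resolution. It is then Gorenstein with rational singularities \cite[Proposition 1.3]{Be}.

\begin{theorem}\label{t:main}
Let $T$ be a torus acting linearly on $\Rep(\overline Q,\alpha)$, preserving the symplectic form and commuting with $\SL(\alpha)$. For any $\zeta$, every irreducible component of
\[
N(\Rep(\overline Q,\alpha),\SL(\alpha)\times T,\zeta)
\]
is normal and has symplectic singularities.
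\end{theorem}

Suppose that $\alpha$ is sincere, meaning that all $\alpha_i>0$. The theorem applies to any connected group $H$ with $\SL(\alpha)\subseteq H\subseteq\GL(\alpha)$. Regarding elements of $\C^I$ as tuples of scalar matrices, a reduction by $H$ has the form
\[
N_Q(L,\alpha)=\mu_\alpha^{-1}(L)\dbslash H .
\]
Here $L\subseteq\C^I$ is a translate of the span of those $\theta\in\Z^I$ for which the character $\det^\theta=\prod_i\det_i^{\theta_i}$ is trivial on $H$. Any translate of a subspace defined over $\Q$ occurs, and it determines $H$. If $L$ is a point $\lambda$ we recover the variety $N_Q(\lambda,\alpha)$ of \cite{CBn}, and if $L=\C^I$ then $H=\SL(\alpha)$.

Let $p(\beta)=1-\sum_i\beta_i^2+\sum_{a\in Q}\beta_{t(a)}\beta_{h(a)}$. To each way of writing $\alpha=\beta^{(1)}+\dots+\beta^{(r)}$ as a sum of positive roots of $Q$ we attach the pair $(F,k)$, where
\[
F=\{\lambda\in L\mid \lambda\cdot\beta^{(j)}=0\text{ for all }j\},\qquad k=\sum_j p(\beta^{(j)}).
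\]
We discard the pairs with $F$ empty, and order the others by setting $(F,k)\le(F',k')$ if $F\subseteq F'$ and $k\le k'$.

\begin{theorem}\label{t:comp}
The irreducible components of $N_Q(L,\alpha)$ are in bijection with the maximal pairs. The component for $(F,k)$ has dimension $2k+2\dim F$, and $\mu_\alpha$ maps it onto $F$. The variety $N_Q(L,\alpha)$ is normal if and only if distinct maximal pairs have disjoint subspaces $F$.
\end{theorem}

For example, take $Q$ of type $A_{2n-1}$, with $\alpha=(1,2,\dots,n,\dots,2,1)$ and $H=\SL(\alpha)$. There are $n!$ components, each of dimension $2n-2$. The two quadric cones are the case $n=2$.

Working with the smaller groups also gives information about the usual ones. Given $\lambda\in\C^I$ and $\theta\in\Z^I$, let $A_d$ be the space of functions on the $\theta$-semistable locus of $\mu_\alpha^{-1}(\lambda)$ which are restrictions of polynomial semi-invariants of weight $\det^{d\theta}$. Then $\mathfrak M=\Proj\bigoplus_{d\ge0}A_d$ is Nakajima's quiver variety \cite{Na}. Bellamy and Schedler \cite{BS1} have shown that it is normal, with symplectic singularities. We find that it is always projectively normal.

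\begin{corollary}\label{c:proj}
The ring $\bigoplus_{d\ge0}A_d$ is normal and Cohen-Macaulay. Consequently $H^0(\mathfrak M,\mathcal O(d))=A_d$ for all $d\ge0$, and the image of $\mathfrak M\to N_Q(\lambda,\alpha)$ is normal.
\end{corollary}

Although each component is well behaved, there is no restriction on how the components fit together.

\begin{theorem}\label{t:univ}
(1) Let $F_1,\dots,F_s$ be affine subspaces of $\C^n$ defined over $\Q$, none containing another. There is a variety $N_Q(L,\alpha)$ with components $Y_1,\dots,Y_s$ such that $\dim Y_j=2\dim F_j$, and such that a set of components has a common point if and only if the corresponding subspaces do.

(2) For every finite connected simplicial complex $\Delta$ there is a connected reduction, of the kind in Theorem \ref{t:main}, which has $\Delta$ as a homotopy retract and has the same fundamental group as $\Delta$.

In both cases one can take all $\alpha_i\le2$.
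\end{theorem}

By the Kempf-Ness Theorem it follows that every finitely presented group is the fundamental group of a hyperk\"ahler quotient of a quaternionic vector space by a compact connected group.

\medskip
We now recall the earlier work that we use. Let $(-,-)$ be the symmetric bilinear form on $\Z^I$ with $(\beta,\beta)=2-2p(\beta)$, and let $\epsilon_i$ be the coordinate vectors. Let $R_\lambda^+$ be the set of positive roots orthogonal to $\lambda$. Let $\Sigma_\lambda$ consist of those $\alpha\in R_\lambda^+$ for which $p(\alpha)>\sum_jp(\beta^{(j)})$ for all decompositions of $\alpha$ into at least two elements of $R^+_\lambda$. The following results are due to Crawley-Boevey.

(A) If $\alpha\in\Sigma_\lambda$, the scheme $\mu_\alpha^{-1}(\lambda)$ is a reduced and irreducible complete intersection of codimension $\alpha\cdot\alpha-1$, and its general point is a simple representation \cite[Theorem 1.2]{CBmm}.

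(B) $N_Q(\lambda,\alpha)$ is nonempty if and only if $\alpha$ is a sum of elements $\beta^{(j)}\in R_\lambda^+$. It is then irreducible, and its dimension is the largest value of $2\sum_jp(\beta^{(j)})$ for such a sum \cite[\S1, Corollary 1.4]{CBde}. It is normal \cite[Theorem 1.1]{CBn}.

(C) Let a reductive group $G$ act on an irreducible Cohen-Macaulay affine variety $Z$. If the non-normal locus of $Z\dbslash G$ and its inverse image in $Z$ both have codimension at least two, then $Z\dbslash G$ is normal \cite[Corollary 7.2]{CBn}.

We also need his classification \cite[Theorem 8.1]{CBmm}, and a theorem of Gan and Ginzburg \cite{GG}. These are stated where they are used.

Reductions by $\SL(\alpha)$ for linear quivers occur in the hyperk\"ahler implosion of Dancer, Kirwan and Swann \cite{DKS}, and in work of Grantcharov and Slipper \cite{GS}, who give reducible examples. In physics they are Higgs branches, and their reducibility goes back at least to \cite{APS}. For framed linear quivers with a mixture of general and special linear groups, Bourget, Grimminger, Hanany, Kalveks and Zhong \cite{BGHKZ} have derived a list of components from string theory. Theorem \ref{t:comp} settles the corresponding question for all quivers. We do not address their further proposal that the components are Coulomb branches. Nor do we consider the natural scheme structure, which need not be reduced for these groups.

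\medskip
In Section \ref{s:strata} we recall the stratification of a reduction, and show that the closure of a stratum has symplectic singularities if it is normal. In Section \ref{s:torus} we prove that its normality survives a further reduction by a torus. This leaves the group $\SL(\alpha)$ to be dealt with.

The inductive step is in Section \ref{s:refl}. A reflection of $\alpha$ does not preserve the components, even birationally, and those which it does preserve birationally it changes. We show that the coordinate ring of such a component is the intersection of two copies of the ring for the smaller dimension vector, and that the other components are torus reductions. Section \ref{s:fund} contains the cases with which the induction starts. In Section \ref{s:completion} we prove Theorems \ref{t:main} and \ref{t:comp} and Corollary \ref{c:proj}, and in Section \ref{s:meet} we prove Theorem \ref{t:univ}.

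An appendix shows that some hypothesis on the group is needed in Theorem \ref{t:main}: there is a reduction of a cotangent representation of $\Sp(4)$ with a non-normal component.

\section{Strata and symplectic singularities}\label{s:strata}

Let $N=N(M,G,\zeta)$, with $G$ any connected reductive group. The first lemma is the algebraic form of the Sjamaar-Lerman stratification \cite{SL}; see also \cite{Ma}.

\begin{lemma}\label{l:strata}
$N$ is a finite disjoint union of smooth irreducible locally closed subvarieties $S$, each having a symplectic form $\omega_S$ with the following properties.

(1) The map $\C[M]^G\to\mathcal O(S)$ respects Poisson brackets.

(2) The closed orbits over $S$ form a smooth irreducible subvariety $\hat S$ of $M$, on which $\omega$ restricts to the pullback of $\omega_S$.
\end{lemma}

\begin{proof}
Let $K$ be the stabilizer of a point of $M$ with closed orbit, and let $M_K$ be the set of all points with closed orbit and stabilizer $K$. By Luna's Slice Theorem $M_K$ is open in $M^K$, and it is a principal bundle for $\Gamma=N_G(K)/K$ over a smooth locally closed subset of $M\dbslash G$. Finitely many of these subsets partition $M\dbslash G$. See \cite{Luna} and \cite[\S5]{Sc}.

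Since $K$ is reductive, $M^K$ is a symplectic subspace. The map $\mu$ sends it into the $K$-fixed part of $(\Lie G/\Lie K)^*$, which is $\Lie(\Gamma)^*$, and this is a moment map for $\Gamma$. As $\Gamma$ acts freely, $Z_K=M_K\cap\mu^{-1}(\zeta)$ is smooth and $Z_K/\Gamma$ is symplectic. We take for the $S$ the connected components of the varieties $Z_K/\Gamma$.

The Hamiltonian vector field of an invariant function is tangent to $M^K$, which gives (1). The set $GZ_K$ is a bundle over $Z_K/\Gamma$ with connected fibre $G/K$. Its tangent space at $m\in Z_K$ is $T_mZ_K+\Lie(G)m$. This lies in the kernel of $d\mu_m$, which is orthogonal to $\Lie(G)m$, and (2) follows.
\end{proof}

We call the $S$ the \emph{strata}. By (1), $\C[N]$ is a Poisson algebra, and its Hamiltonian vector fields span the tangent spaces of the strata. By a \emph{Poisson subvariety} we mean an irreducible closed subvariety $Y\subseteq N$ defined by a Poisson ideal. It is a union of strata, and the Poisson subvarieties are exactly the closures of the strata. In particular the irreducible components of $N$ are Poisson subvarieties. Since strata have even dimension, the complement of the open stratum in $Y$ has codimension at least two.

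\begin{lemma}\label{l:symp}
A normal Poisson subvariety $Y\subseteq N$ has symplectic singularities.
\end{lemma}

\begin{proof}
Let $S$ be the open stratum of $Y$. By the codimension condition, $\omega_S$ extends to a symplectic form on the smooth locus. Let $\tilde Y\to Y$ be a resolution and let $E\subseteq\tilde Y$ be a prime divisor. We must show that $\omega_S$ has no pole along $E$.

Let $Z$ be the closure of $\hat S$, so that $Y=Z\dbslash G$. Let $Z'$ be the component of $Z\times_Y\tilde Y$ which is birational to $Z$. Since taking invariants commutes with base change, the projection $Z\times_Y\tilde Y\to\tilde Y$ sends closed $G$-stable sets to closed sets. Thus $Z'$ maps onto $\tilde Y$, and some prime divisor $E'$ in the normalization of $Z'$ dominates $E$.

By Lemma \ref{l:strata}(2) the pullback of $\omega_S$ agrees with the pullback of $\omega$, so it has no pole along $E'$. Near a general point of $E'$ the map to $\tilde Y$ has the form $(s,y,z)\mapsto(s^e,y)$ in analytic coordinates, where $s=0$ defines $E'$. A form with a pole along $E$ pulls back under such a map to a form with a pole along $E'$.
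\end{proof}

\section{Reduction by a torus}\label{s:torus}

Keep the notation of the last section, and let a torus $T$ act linearly on $M$, preserving $\omega$ and commuting with $G$. Its moment map is $G$-invariant, so gives a map $h:N\to\Lie(T)^*$. Bracketing with the components of $h$ gives the infinitesimal action of $T$. Thus $T$ preserves every Poisson subvariety and every stratum. Moreover
\[
N(M,G\times T,(\zeta,c))=h^{-1}(c)\dbslash T .
\]

\begin{lemma}\label{l:fixed}
Suppose that $T=\C^*$, and let $Y$ be a Poisson subvariety. Then $T$ acts trivially on $Y$ if and only if $h$ is constant on $Y$. If the action is nontrivial, the fixed locus has codimension at least two in $Y$, and $\C[Y]$ has weights of both signs.
\end{lemma}

\begin{proof}
On any stratum the fixed points are the zeros of $dh$, and they form a smooth symplectic subvariety. This gives the first two assertions. It also shows that $h$ takes only finitely many values on $Y^T$. If weights of one sign were missing, then every orbit would have a fixed point in its closure, and $h$ would be constant.
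\end{proof}

\begin{lemma}\label{l:circle}
Let $T=\C^*$ act nontrivially on a normal Poisson subvariety $Y$ of dimension $2n$. Let $R=\bigoplus_{d\in\Z}R_d$ be the coordinate ring of $Y$, let $f=h-c$ with $c\in\C$, and let
\[
B=\bigoplus_{d\ge0}R_d/fR_d .
\]
Then $B$ is normal and Cohen-Macaulay, of pure dimension $2n-1$, and $B_0$ is normal, of pure dimension $2n-2$. (Both rings may be zero.)
\end{lemma}

\begin{proof}
By Lemma \ref{l:fixed} the weights form a subgroup of $\Z$, so after rescaling the grading we may assume that all $R_d$ are nonzero. Multiplication by a nonzero element of $R_{-d}$ embeds $R_d$ in $R_0$. Thus $R_d$ is a torsion-free module of rank one over $R_0$, which is a normal domain of dimension $2n-1$.

By Lemma \ref{l:symp}, $Y$ has rational singularities. The domain $R_{\ge0}$ is the ring of invariants in $R[z]$, where $z$ has weight $-1$, so it has rational singularities by Boutot's Theorem \cite{Bo}. Since $f\ne0$, the rings $R/fR$ and $B$ are Cohen-Macaulay of pure dimension $2n-1$, and $B_0$ has pure dimension $2n-2$.

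Consider the scheme $D=\Spec R/fR$. Its fixed points form a set of dimension at most $2n-2$. At any other point, the restriction of $f$ to the stratum has nonzero differential. Hence $D$ is smooth at the non-fixed points in the open stratum, and the remaining non-fixed points form a set of dimension at most $2n-3$. It follows that $D$ is reduced, and normal away from the fixed points. In particular its subring $B$ is reduced.

We show that $B$ is regular at each prime $\mathfrak q$ of height one. If $v$ is homogeneous of positive degree, then $B[v^{-1}]=(R/fR)[v^{-1}]$ is normal. Thus we may assume that $\mathfrak q=\mathfrak p+B_{>0}$, and by dimensions $\mathfrak p$ is a minimal prime of $B_0$. It corresponds to a prime of height one in $R_0$, at which every $R_d$ is free of rank one. The localization $B_{\mathfrak p}$ is therefore a reduced graded algebra over the field $(B_0)_{\mathfrak p}$, with all graded pieces one-dimensional. If $u$ is nonzero of degree one then none of its powers vanish, so
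\begin{equation}\label{e:poly}
B_{\mathfrak p}=(B_0)_{\mathfrak p}[u]
\end{equation}
is a polynomial ring. Thus $B$ is regular at $\mathfrak q$. By Serre's criterion $B$ is normal, and hence so is its ring of invariants $B_0$.
\end{proof}

\begin{theorem}\label{t:torus}
Let $Y$ be a normal Poisson subvariety, let $T$ be any torus as above, and let $r$ be the dimension of its image in the automorphism group of $Y$.

(1) For every $c$ the variety $(Y\cap h^{-1}(c))\dbslash T$ is normal of pure dimension $\dim Y-2r$, or empty.

(2) The closed orbits of $T$ are dense in $Y$.

(3) $h(Y)$ lies in an affine subspace $F$ of dimension $r$, and $Y\dbslash T\to F$ is flat.
\end{theorem}

\begin{proof}
(1) We use induction on $\dim T$. Write $T=T_1\times T'$ with $T_1=\C^*$, and let $h_1$ and $c_1$ be the first components of $h$ and $c$. Then $Y_1=(Y\cap h_1^{-1}(c_1))\dbslash T_1$ is a closed subvariety of the reduction by $G\times T_1$. Its components are Poisson subvarieties, because $h_1$ is Poisson central in $\C[Y]^{T_1}$ and the minimal primes over a Poisson ideal are Poisson.

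If $T_1$ acts trivially on $Y$, then $Y_1$ is $Y$ or empty, and the induction applies. Otherwise, by Lemma \ref{l:circle}, $Y_1$ is a disjoint union of normal irreducible varieties $W$ of dimension $\dim Y-2$. Let $T_Y\subseteq T_W$ be the subgroups of $T$ acting trivially on $Y$ and on $W$. It suffices to show that $\dim T_W=\dim T_Y+1$, and one inequality holds since $T_1\subseteq T_W$. Apply \eqref{e:poly} to the generic point of $W$, choosing $u$ to be an eigenvector for $T$. On inverting $u$ we see that $\C(W)(u)$ is the function field of a prime divisor in $Y$. The stabilizer of $u$ in $T_W$ has codimension at most one, and it fixes this divisor pointwise. By Lemma \ref{l:fixed} its identity component lies in $T_Y$, as required.

(2) Let $f_1,\dots,f_k$ be nonzero eigenvectors generating $\C[Y]$. By Lemma \ref{l:fixed} the convex cone spanned by their weights is a linear space, so some product $\prod_jf_j^{n_j}$ with all $n_j>0$ is invariant. Where it does not vanish, all orbits have dimension $r$, and so are closed.

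(3) The moment map for the identity component of $T_Y$ is constant on $Y$, and this defines $F$. The variety $Y\dbslash T$ is Cohen-Macaulay by Boutot's Theorem, and has dimension $\dim Y-r$ by the proof of (2). By (1) the fibres over $F$ have codimension $r$, so the map is flat.
\end{proof}

\begin{corollary}\label{c:torus}
If the irreducible components of $N(M,G,\zeta)$ are normal, then so are those of $N(M,G\times T,(\zeta,c))$.
\end{corollary}

\begin{proof}
The second variety is the union of the normal closed subvarieties $(Y\cap h^{-1}(c))\dbslash T$, where $Y$ runs through the components of the first.
\end{proof}

\section{Reflections}\label{s:refl}

We write $X(\alpha)=N(\Rep(\overline Q,\alpha),\SL(\alpha),0)$. Reversing an arrow of $Q$ gives an isomorphic symplectic representation, so we are free to choose the orientation.

In this section $i$ is a vertex with $m=(\alpha,\epsilon_i)>0$. There is then no loop at $i$, and we orient all arrows at $i$ towards it. Let
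\[
n=\alpha_i,\qquad V=\C^n,\qquad W=\bigoplus_{\substack{a\in Q\\ h(a)=i}}\C^{\alpha_{t(a)}},
\]
so that $m=2n-\dim W$. We have
\[
\Rep(\overline Q,\alpha)=M_0\oplus\Hom(W,V)\oplus\Hom(V,W),\qquad \SL(\alpha)=G_0\times\SL(V),
\]
and we write a point as $(x,A,B)$. The moment map for $\SL(V)$ vanishes when $AB$ is a scalar, say $t$. By the First Fundamental Theorem, the $\SL(V)$-invariants of $(A,B)$ are generated by the coordinates of
\[
E=BA,\qquad a=\Lambda^nA\in\Lambda^nW^*,\qquad b=\Lambda^nB\in\Lambda^nW ,
\]
and these satisfy $b\otimes a=\Lambda^nE$. Thus the quotient $P_n=\{(A,B)\mid AB\text{ is scalar}\}\dbslash\SL(V)$ is a variety of quadruples $(t,E,a,b)$. If $\mu_0$ is the moment map for $G_0$ on $M_0$, then $X(\alpha)$ is the quotient by $G_0$ of the subvariety of $M_0\times P_n$ on which
\begin{equation}\label{e:rest}
\mu_0(x)(\xi)=\tr(\xi E)\qquad\text{for all }\xi\in\Lie G_0 .
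\end{equation}
Note that $\xi$ acts on $W$ with trace zero.

The next lemma combines the reflection functors of \cite{CBH} with the castling transform of \cite{SK}.

\begin{lemma}\label{l:reflect}
Let $Y$ be a component of $X(\alpha)$ on which $t$ is not identically zero. Then $\alpha'=\alpha-m\epsilon_i$ lies in $\N^I$. If the components of $X(\alpha')$ are normal, then so is $Y$.
\end{lemma}

\begin{proof}
The open set $P_n^\circ$ where $t\ne0$ consists of the quadruples for which $E/t$ is an idempotent of rank $n$ and $b\otimes a=\Lambda^nE$. It is nonempty, so $n'=\dim W-n=n-m$ is non-negative. If $n'=0$ we define $P_{n'}$ to be the set of $(t',0,a',b')$ with $a'b'=1$, so that $P_{n'}^\circ$ has the analogous description in all cases. Let $X'$ be the quotient by $G_0$ of the subvariety of $M_0\times P_{n'}$ defined by \eqref{e:rest}. It is $X(\alpha')$ if $n'>0$, and $X(\alpha')\times\C\times\C^*$ if $n'=0$. Hence its components are normal.

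A volume form on $W$ gives dual identifications $\Lambda^{n'}W^*=\Lambda^nW$ and $\Lambda^{n'}W=\Lambda^nW^*$. Passing to the complementary idempotent gives an $\SL(W)$-equivariant isomorphism $P_{n'}^\circ\to P_n^\circ$, namely
\begin{equation}\label{e:castle}
t=-t',\qquad E=E'-t',\qquad b=a',\qquad a=(-1)^{n'}t^m\,b' .
\end{equation}
The last factor is dictated by the relations $\langle a,b\rangle=t^n$ and $\langle a',b'\rangle=(t')^{n'}$. Equation \eqref{e:rest} is unchanged on adding a scalar to $E$. We may therefore identify the open subsets $t\ne0$ of $X(\alpha)$ and $X'$. Let $Y'$ be the component of $X'$ corresponding to $Y$. Then $R=\C[Y]$ and $R'=\C[Y']$ are subrings of the domain $R[t^{-1}]=R'[t^{-1}]$.

Let $C$ and $C'$ be the images of $\C[M_0\times P_n]$ and $\C[M_0\times P_{n'}]$ in $\C[M_0\times P_n^\circ]$. Grade these rings by giving $b$ and $a'$ degree $1$, giving $a$ and $b'$ degree $-1$, and giving the other coordinates degree $0$. Because $b\otimes a=\Lambda^nE$, the ring $C_0$ is generated by the coordinates of $x$, $t$ and $E$. For $d>0$ the $C_0$-modules $C_d$ and $C_{-d}$ are generated by the monomials of degree $d$ in $b$ and in $a$ respectively. The same holds for $C'$, with $a'$ and $b'$ in place of $b$ and $a$. Thus \eqref{e:castle} gives $C_d=C'_d$ and $C_{-d}=t^{md}C'_{-d}$ for $d\ge0$.

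The components $Y$ and $Y'$ are stable under the corresponding action of $\C^*$. Since $G_0$ is reductive, $R$ and $R'$ are the images of $C^{G_0}$ and $(C')^{G_0}$. Hence
\[
R_d=R'_d,\qquad R_{-d}=t^{md}R'_{-d}\qquad(d\ge0).
\]
Let $\phi$ be the automorphism of $R'[t^{-1}]$ which multiplies the part of degree $d$ by $t^{-md}$, for each $d\in\Z$. Then $\phi(R')_d$ contains $R'_d$ when $d\ge0$, and is contained in it when $d\le0$. It follows that
\[
R=R'\cap\phi(R').
\]
An intersection of normal domains in a field is normal.
\end{proof}

The other components are handled by the analogue of \cite[Lemma 2.3]{CBde}.

\begin{lemma}\label{l:drop}
Let $Y$ be a component of $X(\alpha)$ on which $t$ vanishes. If the components of $X(\alpha-\epsilon_i)$ are normal, then so is $Y$.
\end{lemma}

\begin{proof}
An endomorphism $E$ of $W$ with $E^2=0$ has rank at most $\frac12\dim W<n$. It therefore factors as $BA$ through $\C^{n-1}$, with $AB=0$. Let $X^\flat$ be the quotient by $G_0$ of the variety of pairs $(x,E)$ satisfying $E^2=0$ and \eqref{e:rest}. By the First Fundamental Theorem, $X^\flat$ is the reduction at level zero of $\Rep(\overline Q,\alpha-\epsilon_i)$ by $G_0\times\GL(n-1)$. This group is generated by $\SL(\alpha-\epsilon_i)$ and a central torus, so the components of $X^\flat$ are normal by Corollary \ref{c:torus}.

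The factorization also shows that $X^\flat$ is the closed subvariety of $X(\alpha)$ coming from the points with $t=a=b=0$. It suffices to prove that it contains $Y$, for then $Y$ is one of its components.

The centre of $\GL(V)$ has moment map $nt$, so it acts trivially on $Y$ by Lemma \ref{l:fixed}. Represent a point of $Y$ by $(x,0,E,a,b)$. Then $E^2=0$, so $b\otimes a=\Lambda^nE=0$, and one of $a$ and $b$ is zero. Thus $(x,0,E,0,0)$ is in the closure of the orbit of this representative under the centre, and it represents the same point of $Y$.
\end{proof}

\section{The fundamental region}\label{s:fund}

For a sincere vector $\alpha$, let $\mathfrak h$ be the hyperplane $\lambda\cdot\alpha=0$ in $\C^I$ and let $Z$ be the scheme $\mu_\alpha^{-1}(\mathfrak h)$. We regard $\mu_\alpha$ as a map to the space of tuples of matrices with total trace zero. It is then a submersion at the simple representations, and the variety underlying $Z\dbslash\SL(\alpha)$ is $X(\alpha)$.

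Let $U$ be the dense open set of $\lambda\in\mathfrak h$ such that $\lambda\cdot\beta\ne0$ whenever $\beta\in\N^I$ satisfies $\beta\le\alpha$ and is not proportional to $\alpha$. For a representation lying over $U$, the dimension vectors of all composition factors are proportional to $\alpha$.

\begin{lemma}\label{l:sigma}
If $\alpha\in\Sigma_0$ is sincere, then $X(\alpha)$ is normal.
\end{lemma}

\begin{proof}
We have $\alpha\in\Sigma_\lambda$ for all $\lambda\in\mathfrak h$. By (A), $Z$ is a complete intersection, flat over $\mathfrak h$ with reduced and irreducible fibres. Hence it is reduced and irreducible. The quotient $Z\dbslash\GL(\alpha)$ is also flat over $\mathfrak h$. Its fibres are the varieties $N_Q(\lambda,\alpha)$, so it is normal by (B).

The ring $\C[X(\alpha)]$ is the direct sum of the spaces of semi-invariants of weight $\det^\theta$, with $\theta$ in the lattice $\Theta=\Z^I\cap\mathfrak h$. Let $x$ be a semisimple representation over $U$. For $\theta\in\Theta$ the character $\det^\theta$ is trivial on the stabilizer of $x$. Since the orbit of $x$ is closed, some semi-invariant of this weight is nonzero at $x$. Applying this to the elements of a basis of $\Theta$ and their negatives, we see that over $U$ the variety $X(\alpha)$ is locally the product of $Z\dbslash\GL(\alpha)$ and a torus. Thus it is normal there.

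The simple representations form a smooth open subset of $Z$, which is the inverse image of an open subset of $X(\alpha)$. Therefore the inverse image of the non-normal locus consists of non-simple representations over $\mathfrak h\setminus U$. By (A) these have codimension at least two in $Z$. The non-normal locus itself misses the open stratum, so it has codimension at least two. Now use (C).
\end{proof}

We count the quiver with one vertex and one loop as extended Dynkin. The idea of studying $m\delta$ by adjoining a vertex is taken from \cite{GG}.

\begin{lemma}\label{l:affine}
Let $Q'$ be an extended Dynkin quiver with minimal positive imaginary root $\delta$, and let $k$ be a vertex with $\delta_k=1$. Let $Q$ be obtained by adjoining a vertex $j$ and one arrow between $j$ and $k$. Then $X(\epsilon_j+m\delta)$ and $X(m\delta)$ are normal for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $\alpha=\epsilon_j+m\delta$. Gan and Ginzburg \cite[Theorem 1.4.1 and \S3]{GG} show that the scheme $\mu_\alpha^{-1}(0)$ is a reduced complete intersection of codimension $\alpha\cdot\alpha-1$. Call its dimension $e$. The critical locus of $\mu_\alpha$ then meets $\mu_\alpha^{-1}(0)$ in dimension less than $e$. By homogeneity and semicontinuity, every fibre of $\mu_\alpha$ has dimension at most $e$ and meets the critical locus in dimension less than $e$. Since $\alpha_j=1$, all representations over $U$ are simple. Thus $Z$ is a complete intersection which is smooth in codimension one, so $Z$ and $X(\alpha)$ are normal.

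Let $s$ be the number of vertices of $Q'$. The map $Z\to\mathfrak h$ is dominant, and a simple representation has closed orbit and finite stabilizer under $\SL(\alpha)$. Hence
\[
\dim X(\alpha)=\dim\Rep(\overline Q,\alpha)-2\dim\SL(\alpha)=2p(\alpha)+2s=2m+2s .
\]
The group $\C^*$ at the vertex $j$ has moment map $\lambda_j$, which is not constant. By Lemma \ref{l:circle} the reduction $Y$ of $X(\alpha)$ by this group, at level zero, is normal of dimension $2m+2s-2$. Both $X(\alpha)$ and $Y$ are irreducible, being normal cones.

Setting the new arrow and its reverse equal to zero embeds $X(m\delta)$ as a closed subvariety of $Y$. We compare dimensions. The weights $\lambda$ for $Q'$ with $\lambda\cdot\delta=0$ form a space of dimension $s-1$, and $\dim N_{Q'}(\lambda,m\delta)\ge2m$ by (B). For general $\lambda$ the summands of a semisimple representation have dimension vectors proportional to $\delta$, so its stabilizer has one-dimensional image in $\GL(m\delta)/\SL(m\delta)=(\C^*)^s$. Its orbit therefore splits into an $(s-1)$-dimensional family of closed $\SL(m\delta)$-orbits. Thus $\dim X(m\delta)\ge2m+2s-2$, and $X(m\delta)=Y$.
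\end{proof}

\section{Completion of the proof}\label{s:completion}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:torus} and Lemma \ref{l:symp} it is enough to show that the components of $X(\alpha)$ are normal. We do this for all quivers by induction on $\sum_i\alpha_i$. Since products of normal varieties are normal, we may assume that $Q$ is connected and that $\alpha$ is nonzero and sincere.

If $(\alpha,\epsilon_i)>0$ for some $i$, use Lemmas \ref{l:reflect} and \ref{l:drop}. If $\alpha\in\Sigma_0$, use Lemma \ref{l:sigma}. Otherwise $\alpha$ is in the fundamental region but not in $\Sigma_0$, and by \cite[Theorem 8.1]{CBmm} one of the following holds.

(I) $Q$ is extended Dynkin and $\alpha=m\delta$.

(II) $I$ is a disjoint union $J\cup K$, there is exactly one arrow between $J$ and $K$, with ends $j\in J$ and $k\in K$, and $\alpha_j=\alpha_k=1$.

(III) $I$ is a disjoint union $J\cup K$, there is exactly one arrow between $J$ and $K$, with ends $j\in J$ and $k\in K$, and $\alpha_j=1$. The subquiver on $K$ is extended Dynkin, $\delta_k=1$, and $\alpha|_K=m\delta$.

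Case (I) is covered by Lemma \ref{l:affine}. As $\SL(1)$ is trivial, in case (II) we have
\[
X(\alpha)=X(\alpha|_J)\times X(\alpha|_K)\times\C^2 ,
\]
and the induction applies. For the same reason, in case (III) the variety $X(\alpha)$ is the product of $X(\alpha|_J)$ and the variety $X(\epsilon_j+m\delta)$ of Lemma \ref{l:affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Let $T$ be the centre of $\GL(\alpha)$. We identify $\Lie(T)^*$ with $\C^I$ by the trace pairing, so that the moment map for $T$ on $N_Q(L,\alpha)$ is induced by $\mu_\alpha$. The fibre of $N_Q(L,\alpha)\dbslash T$ over $\lambda\in L$ is $N_Q(\lambda,\alpha)$. Let $d(\lambda)$ be its dimension, with $d(\lambda)=-\infty$ if it is empty.

Let $Y_1,\dots,Y_s$ be the components of $X(\alpha)$. By Theorems \ref{t:main} and \ref{t:torus}, $Y_j\dbslash T$ is flat over a subspace $F_j\subseteq\C^I$, with fibres of pure dimension $2k_j$, say. Its image is open in $F_j$, contains $0$ and is stable under scaling, so it is all of $F_j$. The fibres over $\lambda$ of the $Y_j\dbslash T$ cover $N_Q(\lambda,\alpha)$, which is irreducible or empty by (B). Hence
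\[
d(\lambda)=\max\{2k_j\mid\lambda\in F_j\},
\]
and for any $j$ attaining the maximum, the fibre of $Y_j\dbslash T$ is the whole of $N_Q(\lambda,\alpha)$.

Consider two families of pairs: those defined in the introduction, and the pairs $(L\cap F_j,k_j)$ with $L\cap F_j$ nonempty. By (B) and the last formula, a pair $(F,k)$, with $F$ a nonempty affine subspace of $L$, lies below a member of either family if and only if $d\ge2k$ on $F$. The two families therefore have the same maximal elements.

Let $(F,k)=(L\cap F_j,k_j)$ be maximal, and let $P(F,k)$ be the part of $Y_j\dbslash T$ over $F$. By flatness the map $P(F,k)\to F$ is open. By maximality $d(\lambda)=2k$ for general $\lambda\in F$, so the general fibre is $N_Q(\lambda,\alpha)$. Thus $P(F,k)$ is irreducible and depends only on $(F,k)$. Every nonempty $N_Q(\lambda,\alpha)$ with $\lambda\in L$ lies in some $P(F,k)$, as one sees by taking a maximal pair above $(\{\lambda\},d(\lambda)/2)$. An inclusion $P(F,k)\subseteq P(F',k')$ forces $(F,k)\le(F',k')$. Hence the $P(F,k)$ are the components of $N_Q(L,\alpha)\dbslash T$.

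By Theorems \ref{t:main} and \ref{t:torus}(2), the closed $T$-orbits are dense in each component $Y$ of $N_Q(L,\alpha)$. There are thus no inclusions between the closed sets $Y\dbslash T$, and $Y\mapsto Y\dbslash T$ is a bijection on components. If $Y\dbslash T=P(F,k)$, then parts (3) and (1) of Theorem \ref{t:torus} give $r=\dim F$ and $\dim Y-2r=2k$.

Since its components are normal, $N_Q(L,\alpha)$ is normal if and only if they are disjoint. This certainly holds if the subspaces $F$ are disjoint. Conversely, suppose that $\lambda$ belongs to the subspaces for two distinct components. Both components meet a component $Y$ with $N_Q(\lambda,\alpha)\subseteq Y\dbslash T$, and at least one of them is different from $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:proj}]
Write $A=\bigoplus_{d\ge0}A_d$. We may assume that $\alpha$ is sincere and that there are semistable points. If $\theta=0$ then $A$ is a polynomial ring over $\C[N_Q(\lambda,\alpha)]$, and we use (B) and Theorem \ref{t:main}. Otherwise we may assume that $\theta$ is indivisible, since both properties pass to Veronese subrings.

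Let $L=\lambda+\C\theta$, so that $H$ is the kernel of $\det^\theta$. Choose a central one-parameter subgroup of $\GL(\alpha)$ which acts with positive weight on semi-invariants of weight $\det^\theta$. Its moment map is a non-constant affine function on $L$. It acts nontrivially on a component of $N_Q(L,\alpha)$ only if the corresponding subspace $F$ is $L$, and by Theorem \ref{t:comp} there is at most one such component $Y$. The images of the semistable points are not fixed, so they all lie in $Y$.

Let $B$ be the ring of Lemma \ref{l:circle} for $Y$, at the level corresponding to $\lambda$. Like $A$, it is a quotient of the ring spanned by the polynomial semi-invariants of weights $\det^{d\theta}$ with $d\ge0$. The points of $\Spec B$ at which $B_{>0}$ does not vanish are exactly the images of the semistable points of $\mu_\alpha^{-1}(\lambda)$. They are dense, by the dimensions given in the lemma. Since $B$ is reduced, $A=B$, and so $A$ is normal and Cohen-Macaulay.

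For large $e$ the sections of $\mathcal O(d)$ with $d\ge0$ multiply the faithful finitely generated module $A_{\ge e}$ into itself. They are therefore integral over $A$, and lie in $A$. Finally, the image of $\mathfrak M$ in $N_Q(\lambda,\alpha)$ is $\Spec A_0$.
\end{proof}

\section{Intersections of components}\label{s:meet}

\begin{proof}[Proof of Theorem \ref{t:univ}(1)]
Consider a quiver of type $D_{k+1}$ with $k\ge3$. Its positive roots are $e_a\pm e_b$ for $0\le a<b\le k$, and the vector $2e_0$ is the dimension vector $(2,\dots,2,1,1)$. Use coordinates $u_a=\lambda\cdot e_a$ for a weight $\lambda$. Then $2e_0$ is a sum of elements of $R^+_\lambda$ if and only if
\[
u_0=0\quad\text{and}\quad u_1u_2\cdots u_k=0 .
\]
Indeed $2e_0=(e_0+e_b)+(e_0-e_b)$, and any decomposition of $2e_0$ involves a root $e_0\pm e_b$.

The union of the $F_j$ is the common zero set of finitely many products $\ell_1\cdots\ell_k$ of affine functions with rational coefficients. By repeating factors and including redundant products, we may assume that $k\ge3$ for each product, and that every coordinate function occurs as a factor. Let $Q$ be a disjoint union of quivers as above, one for each product, and let $\alpha$ be $2e_0$ on each of them. The formulas $u_0=0$ and $u_b=\ell_b$ identify $\C^n$ with an affine subspace $L\subseteq\C^I$ defined over $\Q$.

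All roots have $p=0$, so the maximal pairs are the $(F_j,0)$, and Theorem \ref{t:comp} gives the components and their dimensions. By (B) there is exactly one closed $\GL(\alpha)$-orbit over each point of $\bigcup_jF_j$. Its image lies in $Y_j$ if and only if the point lies in $F_j$.
\end{proof}

For the second part we use the surfaces
\[
S_d=\{(p,q,x)\mid pq=x^d\},
\]
with $s\in\C^*$ acting as $(s^2p,s^{-2}q,x)$ and with moment map $-2x$. The reduction of $S_d\times S_e$ by the antidiagonal $\C^*$ at level zero is $S_{d+e}$, by the map sending $(p,q,x)$ and $(p',q',x)$ to $(pp',qq',x)$.

For the quiver $A_2$ we have $X(1,1)=S_1$. For $A_3$ the variety $X(1,2,1)$ is the variety $P_2$ of Section \ref{s:refl}, with $\dim W=2$. If one of $t$, $a$, $b$ is nonzero then $A$ or $B$ is invertible, so $E=t$. Otherwise $E^2=0$. Thus
\[
X(1,2,1)=\{E=t,\ ab=t^2\}\cup\{t=a=b=0,\ E^2=0\}=S_2\vee S_2 ,
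\]
where $S_2\vee S_2$ denotes the union of $S_2\times0$ and $0\times S_2$ in $S_2\times S_2$. The subgroups $\diag(s,s)$ and $\diag(s,s^{-1})$ of $\GL(W)$ induce the given actions and moment maps on the two factors.

\begin{proof}[Proof of Theorem \ref{t:univ}(2)]
After barycentric subdivision we may assume that a set of vertices of $\Delta$ is a face whenever its elements are pairwise joined by edges. Let the vertices be $1,\dots,n$. Take one copy of $A_2$ for each vertex, and one copy of $A_3$ for each pair of distinct vertices which is not an edge, with the dimension vectors above. Assign the two factors $S_2$ for such a pair to its two vertices. Then $X(\alpha)$ is a closed subvariety of $\prod_i(S_1\times S_2^{r_i})$, where $r_i$ is the number of these pairs containing $i$.

For each factor $S_2$, reduce at level zero by the antidiagonal $\C^*$ acting on it and on the factor $S_1$ for the same vertex. With $d_i=1+2r_i$, the result is
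\begin{equation}\label{e:poly2}
\Bigl\{y\in\prod_iS_{d_i}\Bigm|\{i\mid y_i\ne0\}\text{ is empty or a face of }\Delta\Bigr\}.
\end{equation}
Now reduce by the $\C^*$ acting diagonally on the factors $S_1$, at the level $\sum_ix_i=1$, and call the result $N$. Writing $(p_i,q_i,x_i)=(\xi_i^{d_i},\eta_i^{d_i},\xi_i\eta_i)$, we see that $N$ is the quotient of
\[
\tilde N=\Bigl\{(\xi,\eta)\in\C^n\times\C^n\Bigm|\sum_i\xi_i\eta_i=1,\ \{i\mid(\xi_i,\eta_i)\ne0\}\text{ is a face}\Bigr\}
\]
by the group $\Gamma=\{s\in(\C^*)^n\mid s_1^{d_1}=\dots=s_n^{d_n}\}$, which acts as $(s_i\xi_i,s_i^{-1}\eta_i)$. The stabilizers are finite, so $N$ is the orbit space.

Keep $\xi$ fixed and move $\eta$ along a straight line to the point with coordinates
\[
\overline{\xi_i}\,|\xi_i|^{2d_i-2}\Big/\sum_j|\xi_j|^{2d_j}.
\]
This is a $\Gamma$-equivariant deformation retraction of $\tilde N$. It shows that $[p_1:\dots:p_n]$ defines a homotopy equivalence from $N$ to the union $\PP_\Delta$ of the coordinate subspaces $\PP_\sigma\subseteq\PP^{n-1}$, where $\sigma$ runs through the faces of $\Delta$.

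The points with non-negative real coordinates form a copy of $\Delta$ in $\PP_\Delta$, and taking absolute values is a retraction onto it. The coverings of $\Delta$ by its simplices and of $\PP_\Delta$ by the $\PP_\sigma$ correspond under this inclusion, and all nonempty intersections are simply connected. By van Kampen's Theorem the inclusion induces an isomorphism of fundamental groups.
\end{proof}

\begin{remark}
Kraft and Procesi \cite{KP2} found that non-normality for closures of orthogonal and symplectic conjugacy classes is detected in codimension two. This does not hold for reductions in general. If $\Delta$ consists of two disjoint edges, then \eqref{e:poly2} is a union of two normal fourfolds which meet in a single point.
\end{remark}

\section{Appendix}

We show that Theorem \ref{t:main} does not extend to all connected reductive groups. In general, therefore, the conjecture of Kaledin, Lehn and Sorger on components can hold only after normalization. Let $U$ be a four-dimensional symplectic space, and let $\Lambda$ be the five-dimensional space of self-adjoint endomorphisms of $U$ with trace zero. The following representation gives the ADHM data for $\SO(4)$-instantons of charge two; compare \cite{Ch}.

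\begin{lemma}
The reduction of $T^*(\Lambda\oplus U\oplus U)$ by $\Sp(U)$ has an irreducible component which is not normal.
\end{lemma}

\begin{proof}
Write a point as $(x,y,v)$ with $x,y\in\Lambda$ and $v\in T^*(U\oplus U)$. The moment map has the form $[x,y]+\nu(v)$. Fix an orthogonal decomposition $U=U_+\oplus U_-$ into symplectic planes, and let $\sigma\in\Lambda$ be $\pm1$ on $U_\pm$. The group $\Sp(U)$ maps onto $\SO(\Lambda)$, so it is transitive on the non-isotropic lines. The stabilizer of $\C\sigma$ is $K=(\SL(U_+)\times\SL(U_-))\rtimes\Z/2$. On the open set $\tr(x^2)\ne0$ we may therefore take $x=c\sigma$ with $c\ne0$, and replace the group by $K$.

Write $y=c'\sigma+y'$ with $y'\in\sigma^\perp$. Bracketing with $\sigma$ maps $\sigma^\perp$ isomorphically onto the off-diagonal part of $\Lie\Sp(U)$. Thus the off-diagonal part of the moment map equation determines $y'$. The diagonal part says that the moment maps for $\SL(U_\pm)$ on $T^*(U_\pm\oplus U_\pm)$ vanish. Hence this open subset of the reduction is the quotient of
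\[
\C^*\times\C\times X(1,2,1)\times X(1,2,1)
\]
by the free involution $(c,c',z,z')\mapsto(-c,-c',z',z)$.

Let $S$ and $S'$ be the two components of $X(1,2,1)$. The components $\C^*\times\C\times S\times S'$ and $\C^*\times\C\times S'\times S$ meet, and the involution exchanges them. Their union is thus a non-normal etale cover of a single component of the quotient.
\end{proof}

\begin{remark}
In another direction Theorem \ref{t:main} does extend: it holds for $\mu^{-1}(\overline C)\dbslash(\SL(\alpha)\times T)$, where $C$ is any coadjoint orbit. Indeed, by \cite[Lemma 9.1]{CBn} the closure of a conjugacy class of matrices is a reduction for a linear quiver by general linear groups. Attaching such a quiver at each vertex of $Q$, and including the centres of the new groups in $T$, gives a reduction of the kind in the theorem.
\end{remark}

\end{document}
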